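# Duality and Classification of Differential Calculi on Inhomogeneous Orthogonal and Parabolic $q$-Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all finite-dimensional bicovariant first order differential calculi on the multiparametric quantum group $ISO_{q,r}(N)$, $N\ge3$, when $r$ is not a root of unity. They are inner, and are direct sums of irreducible calculi of dimension $\dim L_{so(N+2)}(\lambda)\cdot\dim L_{so(N)}(\bar\lambda)$. At roots of unity with $r^4\neq1$ we classify the irreducible calculi; exactly one of them is not inner.

For every $r$ with $r^4\ne1$ there are calculi containing the rotations. We determine their least dimension, which always exceeds the classical one and is $16$ for the Poincaré group. The classification is proved for all quantum parabolic subgroups of all simple groups, and rests on a duality theorem for their universal enveloping algebras.

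## 1. Introduction

To gauge a deformed Poincaré group one needs one-forms for the rotations as well as for the translations. It is therefore important to know which bicovariant differential calculi, in the sense of Woronowicz [4], exist on an inhomogeneous quantum group.

Aschieri and Castellani [1] describe $ISO_{q,r}(N)$, dilatation included, as a quotient $SO_{q,r}(N+2)/H$. They construct a Hopf algebra $IU\subseteq H^\perp$ paired with it, and obtain two calculi by projection. One has dimension $N+2$ and contains no rotations (see also [3]). The other contains the rotations but requires $r=1$ (see also [2]).

In this paper we find all finite-dimensional calculi for $r$ not a root of unity, and all irreducible ones for every $r$ with $r^4\neq1$. The parameters $q_{ab}$ are arbitrary. It turns out that $r=1$ is not needed in order to have rotations, but that additional one-forms are then unavoidable, and we determine how many. We also sharpen the duality of [1]: we compute $H^\perp$, prove that the pairing is nondegenerate, and show that no quantum Lie algebra lies outside the enveloping algebra we use.

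For simple quantum groups at generic parameter, the classification is due to Majid [5], Baumann and Schmitt [6], and Heckenberger and Schmüdgen [7]. Oeckl [8] treated the Borel subgroup in rank one. A dual notion is studied in [9].

Two of our tools come from this earlier theory. The passage to leading terms and dual Verma modules is the method of Joseph and Letzter [10]. The localization in Section 3 is the quantum Gauss decomposition, and Theorem 3.1 is a counterpart of Joseph's description of the Hopf dual [11, 9.4.9]. The adjoint action of a quantized parabolic subalgebra on itself was studied at generic parameter by Fauquant-Millet and Joseph [12], and we claim no novelty for the generic adjoint orbits of Section 4 as modules. To our knowledge the classification of calculi for general parabolic subgroups, its counterpart at roots of unity, and the sharp bound for rotations are new.

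The results at roots of unity have two limitations. They refer to Lusztig's form of the coordinate algebra. They also do not list the reducible calculi, which can occur in continuous families (Note 5.1).

Sections 2–5 treat an arbitrary parabolic subgroup. The statements for $ISO_{q,r}(N)$ are in Section 6.

## 2. The quantum groups $O_v(G)$ and $O_v(P)$

Let $G$ be a connected simple complex group, with maximal torus $\mathbb T$, character lattice $\Lambda$ and Weyl group $W$. Let $\alpha_i$, $\omega_i$ ($i\in I$) be the simple roots and fundamental weights, with $(\alpha,\alpha)=2$ for short roots. We write $Q_+=\sum\mathbb N\alpha_i$, $|\gamma|$ for the height of $\gamma\in Q_+$, $\lambda_i=2(\lambda,\alpha_i)/(\alpha_i,\alpha_i)$ and $a_{ij}=(\alpha_j)_i$.

Fix $v\in\mathbb C^*$, put $v_i=v^{(\alpha_i,\alpha_i)/2}$, and assume throughout that
$$v_i^4\neq1\qquad(i\in I).\tag{2.1}$$
Let $\ell_i\le\infty$ be the order of $v_i^2$. Then $\ell_i\ge3$ and $\ell_i>-a_{ij}$. The quantum integer $[n]_i$ is nonzero for $0<n<\ell_i$. A dominant integral weight $\lambda$, not necessarily in $\Lambda$, is *restricted* if $\lambda_i<\ell_i$ for all $i$.

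Let $\mathcal U^0=\mathbb C[\Lambda]^\circ$ be the Hopf algebra of functions on $\Lambda$ spanned by the $\mu\mapsto t^\mu p(\mu)$, with $t\in\mathbb T$ and $p$ a polynomial. Its group-like elements form $\mathbb T$. Define $k_\gamma\in\mathbb T$ by $k_\gamma^\mu=v^{-(\gamma,\mu)}$, and set $k_i=k_{\alpha_i}$.

We denote by $\mathcal U=U^-\otimes\mathcal U^0\otimes U^+$ Lusztig's divided power Hopf algebra [13], specialized at $v$, with its Cartan part enlarged to $\mathcal U^0$. Thus $K_i=k_i^{-1}$, and $\phi u=u\,\phi(\cdot+\nu)$ for $\phi\in\mathcal U^0$ and $u$ of weight $\nu$. Identities containing divided powers are obtained for indeterminate $v$ and then specialized.

We use the generators $e_i=E_ik_i$ and $f_i=F_i$. With $b_i=v_i^2/(v_i-v_i^{-1})$, they satisfy
$$\Delta e_i=1\otimes e_i+e_i\otimes k_i,\qquad \Delta f_i=1\otimes f_i+f_i\otimes k_i,\tag{2.2}$$
$$e_j^{(n)}f_i-v^{n(\alpha_i,\alpha_j)}f_ie_j^{(n)}=\delta_{ij}\,b_i\,e_i^{(n-1)}\bigl(v_i^{n-1}-v_i^{1-n}k_i^2\bigr).\tag{2.3}$$
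Let $B^+$ and $B^-$ be generated by the $e_i^{(n)}$ and the $f_i^{(n)}$ respectively. Both are graded by $Q_+$, with $B^\pm_\gamma$ of weight $\pm\gamma$. We have $B^-=U^-$, $B^+\cong U^+$, and $S(B^+)=U^+$, where $S$ is the antipode.

For $x\in B^+$ and $y\in B^-$ the coproduct has the form
$$\Delta x=x_{[1]}\otimes k_{\deg x_{[1]}}x_{[2]},\qquad \Delta y=y_{[1]}\otimes y_{[2]}k_{\deg y_{[1]}},\tag{2.4}$$
with summation understood, factors in $B^\pm$, and degrees adding up. Let $\partial_ix\otimes e_i$ be the component of $x_{[1]}\otimes x_{[2]}$ in $B^+\otimes e_i$. Then
$$\partial_ie_j=\delta_{ij},\qquad \partial_i(xx')=v^{(\alpha_i,\deg x')}\partial_i(x)x'+x\,\partial_i(x').\tag{2.5}$$
These are the maps $r_i$ of [13, 1.2.13]. Up to scalars they are adjoint, for Lusztig's bilinear form, to right multiplication by the generators. In particular they satisfy the Serre relations.

*Remark 2.1:* Exchanging $e_i$ and $f_i$ (up to scalars), and replacing $\phi(\mu)$ by $\phi(-\mu)$ and $v$ by $v^{-1}$, preserves the Hopf structure. Statements about $B^+$ therefore have mirror images for $B^-$.

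*Remark 2.2:* We use the following standard facts [13], [14, §§10.1, 11.2].

- For dominant $\mu$, the Weyl module of highest weight $\mu$ is finite-dimensional. If $\zeta$ is its highest weight vector, then $y\mapsto y\zeta$ is injective on $B^-_\beta$ once all $\mu_i\geq|\beta|$.
- Its simple quotient $L(\mu)$ has a $W$-invariant character, the same for $v$ and $v^{-1}$.
- If $v$ is not a root of unity, finite-dimensional weight modules are completely reducible, and $L(\mu)$ has the classical character.

The next lemma is also well known. We include the proof to show that (2.1) suffices.

*Lemma 2.1*

**a)** If $x\in B_\gamma^+$, $\gamma\ne0$, and $\partial_ix=0$ for all $i$, then $x=0$.

**b)** If $\lambda$ is restricted, $L(\lambda)$ is spanned by the vectors $f_{i_1}\cdots f_{i_n}\zeta$.

*Proof:* **a)** Work over the local ring of $\mathbb C[\mathbf v]$ at $\mathbf v=v$. The divided PBW monomials $\prod E_\beta^{(n_\beta)}$ form a basis of $U^+$. They are orthogonal, with square norms $\prod_\beta\prod_{s=1}^{n_\beta}(1-\mathbf v_\beta^{-2s})^{-1}$ [13, 38.2.3, 41.1.4]. Hence the undivided monomials form the dual basis, up to units.

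The root vectors $E_\beta$ are polynomials in the $E_i$ over this ring. Indeed, the braid automorphisms introduce only the denominators $[n]_i$ with $n\le-a_{ij}$, reordering introduces only $\mathbf v_i-\mathbf v_i^{-1}$, and all of these are units. So a nonzero $x$ pairs nontrivially with some word in the generators. This means that some $\partial_{i_1}\cdots\partial_{i_n}x$ is nonzero.

**b)** Let $C$ be the algebra generated by the $f_i$. By the higher Serre relations [13, 7.1.7], for $j\neq i$ the product $f_i^{(m)}f_j$ is a combination of the $f_i^{(s)}f_jf_i^{(m-s)}$ with $s\le-a_{ij}<\ell_i$. Hence $f_i^{(m)}C\subseteq\sum_sCf_i^{(s)}$. Each $f_i^{(s)}\zeta$ lies in $C\zeta$, because it vanishes unless $s\le\lambda_i<\ell_i$. Thus $C\zeta$ is $B^-$-stable and equals $L(\lambda)$. □

Let $O_v(G)$ be the Hopf algebra of matrix coefficients of the finite-dimensional $\mathcal U$-modules that are sums of weight spaces with weights in $\Lambda$.

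Fix $J\subseteq I$ and let $P$ be the corresponding parabolic subgroup. Let $B_J^-$ be generated by the $f_j^{(n)}$, $j\in J$, and consider the Hopf subalgebra
$$\mathcal U_J=B_J^-\otimes\mathcal U^0\otimes B^+ .$$
The quantum parabolic subgroup $A=O_v(P)$ is the restriction of $O_v(G)$ to $\mathcal U_J$. We write $L_J(\lambda)$ for the simple module of highest weight $\lambda$ of the Levi subalgebra.

Elements of $B^-_\beta\,\mathcal U^0B^+_\gamma$ have *bidegree* $(\beta,\gamma)$, *height* $|\beta|+|\gamma|$ and weight $\gamma-\beta$.

## 3. Universal enveloping algebra of $O_v(P)$

For $\xi\in(B^-_{J,\beta})^*$, $\eta\in(B^+_\gamma)^*$ and $\mu\in\Lambda$, define a functional of bidegree $(\beta,\gamma)$ on $\mathcal U_J$ by
$$[\xi,\mu,\eta](y\phi x)=\xi(y)\phi(\mu)\eta(x).$$
Let $\hat A$ be the span of these functionals. It contains $A$. By (2.4) it is a bigraded algebra, with
$$[\xi,\mu,\eta]\,[\xi',\mu',\eta']=v^{-(\beta+\gamma,\mu')}[\xi\xi',\mu+\mu',\eta\eta'].\tag{3.1}$$
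Here $\xi\xi'$ and $\eta\eta'$ are dual to $y_{[1]}\otimes y_{[2]}$ and $x_{[1]}\otimes x_{[2]}$. The subalgebra $A$ is graded by $\gamma-\beta$.

The elements $c_\mu=[\varepsilon,\mu,\varepsilon]$ satisfy $c_\mu c_{\mu'}=c_{\mu+\mu'}$, and commute with bihomogeneous elements up to powers of $v$. For dominant $\mu$ we have $c_\mu\in A$. More precisely, let $m_{ab}$ be the coefficients of $L(\mu)$ in a weight basis beginning with $\zeta$. Then $m_{11}=c_\mu$, each $m_{a1}$ with $a\neq1$ has bidegree $(\beta,0)$ with $\beta\ne0$, and
$$\sum_a m_{a1}\,S^{-1}(m_{1a})=1.\tag{3.2}$$

*Lemma 3.1* If $b\in\hat A$, then $bc_\mu\in A$ whenever all $\mu_i$ are large. Hence $\hat A$ is the ring of fractions of $A$ with respect to the dominant $c_\mu$.

*Proof:* For large $\mu$, Remark 2.2 gives a linear form $g$ on the Weyl module with $g(y\zeta)=\xi(y)$. The coefficient $u\mapsto g(u\zeta)$ is $[\xi,\mu,\varepsilon]$. Right Weyl modules give $[\varepsilon,\mu,\eta]\in A$ in the same way. By (3.1), $[\xi,\nu,\eta]c_\mu$ is proportional to a product of two such elements. □

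*Theorem 3.1*

**a)** The pairing between $\mathcal U_J$ and $A$ is nondegenerate.

**b)** Let $R$ be a right ideal of finite codimension in $A$, stable under conjugation by $\mathbb T$. Then every linear functional on $A$ that vanishes on $R$ belongs to $\mathcal U_J$.

*Proof:* **a)** By definition $\mathcal U_J$ separates $A$. Conversely, let $u=\sum y_a\phi_{ab}x_b$ annihilate $A$, where the $y_a$ and the $x_b$ are linearly independent. By Lemma 3.1, each $\phi_{ab}$ vanishes on a translate of the dominant cone. An exponential polynomial with this property is zero.

**b)** The right module $M=A/R$ is finite-dimensional and graded by $\gamma-\beta$. We claim that every dominant $c_\mu$ acts invertibly on it.

Otherwise, choose a homogeneous $w\ne0$ of minimal degree with $wc_\mu=0$. Since $m_{a1}$ commutes with $c_\mu$ up to a scalar, $wm_{a1}$ is again killed by $c_\mu$. For $a\ne1$ it has smaller degree, so $wm_{a1}=0$ for all $a$. Then (3.2) gives $w=0$, a contradiction.

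By Lemma 3.1, $M$ is therefore a graded $\hat A$-module. The factors $[\xi,0,\varepsilon]$ and $[\varepsilon,0,\eta]$ shift the degree by $-\beta$ and $\gamma$. So all but finitely many bidegrees act as zero.

A functional $\chi\in M^*$ extends to $\hat A$ by $b\mapsto\chi(\bar1\,b)$. For fixed $\xi,\eta$, its value on $[\xi,\mu,\eta]$ is, as a function of $\mu$, a coefficient of a finite-dimensional representation of $\Lambda$. This function belongs to $\mathcal U^0$. Hence $\chi\in B_J^-\otimes\mathcal U^0\otimes B^+$. □

The algebra $\hat A$ acts on $\mathcal U_J$ by $b\rightharpoonup u=u_{(1)}b(u_{(2)})$, and this action preserves every right coideal. On an element of bidegree $(\beta,\gamma)$,
$$\begin{aligned}
c_\mu\rightharpoonup y\phi x&=v^{-(\beta+\gamma,\mu)}\,y\,\phi(\cdot+\mu)\,x,\\
[\xi,0,\varepsilon]\rightharpoonup y\phi x&=\xi(y_{[2]})\,y_{[1]}\phi x,\\
[\varepsilon,0,\eta]\rightharpoonup y\phi x&=y\phi x_{[1]}\,\eta(x_{[2]}).
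\end{aligned}\tag{3.3}$$
In particular, right coideals are stable under $D_i(y\phi x)=y\phi\,\partial_ix$.

## 4. Quantum Lie algebras generated by diagonal elements

From now on, *calculus* means a finite-dimensional bicovariant first order differential calculus. By [4], calculi on $A$ correspond to right ideals $R\subseteq\ker\varepsilon$ of finite codimension that are invariant under $a\mapsto a_{(2)}\otimes S(a_{(1)})a_{(3)}$. The space of left invariant forms is $\ker\varepsilon/R$, and its dimension is the dimension of the calculus.

Write $u\triangleleft w=S(w_{(1)})uw_{(2)}$. An *invariant coideal* is a finite-dimensional subspace $X\subseteq\mathcal U_J$ with
$$\Delta X\subseteq X\otimes\mathcal U_J,\qquad X\triangleleft\mathcal U_J\subseteq X .$$
By Theorem 3.1, $R\mapsto X=R^\perp$ is a bijection from calculi to invariant coideals containing $1$. The quantum Lie algebra is $X\cap\ker\varepsilon$, and the calculus has dimension $\dim X-1$.

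Quotient calculi correspond to smaller coideals, and direct sums of calculi to direct sums of quantum Lie algebras [7]. A nonzero calculus is *irreducible* if it has no proper nonzero quotient.

A calculus is *inner* if $da=\theta a-a\theta$ for a biinvariant form $\theta$. If $\theta$ is the class of $a_0\in\ker\varepsilon$, this says that the class of $1-a_0$ in $A/R$ is ad-invariant and is killed by $\ker\varepsilon$. Passing to its annihilator in $X$, we see that the calculus is inner exactly when $\mathbb C1$ has a complementary invariant coideal in $X$.

An element of $\mathcal U^0$ acts under $\triangleleft$ by a scalar on each weight space. For $u$ of weight $\nu$, (2.2) gives
$$u\triangleleft e_i=ue_i-v^{(\alpha_i,\nu)}e_iu,\qquad u\triangleleft f_j=uf_j-v^{(\alpha_j,\nu)}f_ju.\tag{4.1}$$
Hence, with $\tau_i\phi=\phi(\cdot-\alpha_i)$,
$$\phi\triangleleft e_i^{(n)}=\Bigl(\prod_{s=0}^{n-1}(1-v_i^{2s}\tau_i)\,\phi\Bigr)e_i^{(n)}.\tag{4.2}$$
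Moreover, $\Delta(u\triangleleft w)=u_{(1)}\triangleleft w_{(2)}\otimes S(w_{(1)})u_{(2)}w_{(3)}$. So the adjoint module generated by a right coideal is again a right coideal.

*Lemma 4.1* Let $X\neq0$ be an invariant coideal. Put $X^+=X\cap\mathcal U^0B^+$ and $X^-=X\cap B^-_J\mathcal U^0$.

**a)** Let $z\in X$ be a weight vector, and let $z_{\beta\gamma}$ be a nonzero bihomogeneous component of $z$ of maximal height. Then $z_{\beta\gamma}$ lies in both $B^-_\beta\otimes X^+$ and $X^-\otimes B^+_\gamma$.

**b)** $X$ contains an element of $\mathbb T$. If $X\not\subseteq\mathcal U^0$, it contains $te_i$ or $f_jt$ for some $i\in I$ or $j\in J$ and some $t\in X\cap\mathbb T$.

**c)** If $X$ contains $te_j$ or $f_jt$ with $j\in J$, then it contains some $t'\in\mathbb T$ with $t'^{\alpha_j}\neq1$.

*Proof:* **a)** Apply $[\xi,0,\varepsilon]$ with $\xi$ of degree $\beta$. Any other component of $z$ has bidegree $(\beta',\gamma')$ with $\beta'\ne\beta$ and $|\beta'|\le|\beta|$, so it is killed. By (3.3), the result is $(\xi\otimes\mathrm{id})z_{\beta\gamma}$, which therefore lies in $X^+$. Applying $[\varepsilon,0,\eta]$ gives the other inclusion.

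**b)** A nonzero finite-dimensional translation invariant subspace of $\mathcal U^0$ contains a character. This settles the case $X\subseteq\mathcal U^0$.

Otherwise, by a), $X^+$ or $X^-$ has a nonzero homogeneous element of positive degree. Suppose that $X^+$ does; the other case is the mirror image. By Lemma 2.1a, repeated use of the $D_i$ gives a nonzero $\phi e_i\in X$. The set of such $\phi$ is translation invariant by (3.3), so it contains some $t\in\mathbb T$. Finally $t=D_i(te_i)\in X$.

**c)** As in b), $t\in X$, so we may assume $t^{\alpha_j}=1$. By (4.1) and (2.3), both $(te_j)\triangleleft f_j$ and $(f_jt)\triangleleft e_j$ are nonzero multiples of $t(1-k_j^2)$. Thus $t'=tk_j^2\in X$, and $t'^{\alpha_j}=v_j^{-4}\ne1$. □

The next lemma computes the dimensions we need.

*Lemma 4.2* Let $\lambda$ be restricted, and let $M=\bigoplus_{\gamma\in Q_+}M_\gamma$ be a graded right $B^+$-module generated by a line $M_0=\mathbb Cw_0$. Suppose that $M$ carries right operators $f_i$ of degree $-\alpha_i$ whose joint kernel is $M_0$. Suppose also that (2.3) holds, with $k_i^2$ acting on $M_\gamma$ as $v^{2(\alpha_i,\gamma-\lambda)}$. Then
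$$\dim M_\gamma=\dim L(\lambda)_{\lambda-\gamma}.$$

*Proof:* For $x\in B^+_\gamma$, we have $w_0x=0$ if and only if $w_0xf_{i_1}\cdots f_{i_n}=0$ for all words of degree $\gamma$. Each of these vectors is a multiple of $w_0$. By (2.3), the coefficient depends only on $x$, the word and $\lambda$. So $\dim M_\gamma$ is determined by $\lambda$.

The right module $L(\lambda)^*$ satisfies the hypotheses. It is generated by its top line because it is simple, and the kernel condition follows from Lemma 2.1b. □

Define
$$\mathbb T_+=\{t\in\mathbb T:\ t^{\alpha_i}=v_i^{2\lambda_i}\ \text{ for all } i,\ \text{for some restricted }\lambda\}.$$
The weight $\lambda=\lambda(t)$ is unique. Every restricted weight occurs, and the fibres of $t\mapsto\lambda(t)$ are the cosets of the centre of $G$.

For $t\in\mathbb T_+$, the space $tB^+$ is stable under $\triangleleft B^+$. From (2.5) and (4.1) we obtain, for $w\in tB_\gamma^+$,
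$$D_i(w\triangleleft e_j)-v^{(\alpha_i,\alpha_j)}(D_iw)\triangleleft e_j=\delta_{ij}\bigl(1-t^{-\alpha_i}v^{2(\alpha_i,\gamma)}\bigr)w.$$
Hence (2.3) holds for the right operators on $tB^+$ given by
$$w\cdot x=w\triangleleft x,\qquad w\cdot f_i=b_iD_iw,\qquad w\cdot k_i=v^{(\alpha_i,\gamma-\lambda)}w.\tag{4.3}$$

Write $t\triangleleft B^+=tZ^+(t)$ and $t\triangleleft B^-_J=Z^-(t)\,t$, with $Z^\pm(t)\subseteq B^\pm$. Lemmas 2.1a and 4.2, and their mirror images for the subdiagram $J$, give
$$\dim Z^+(t)_\gamma=\dim L(\lambda)_{\lambda-\gamma},\qquad\dim Z^-(t)_\beta=\dim L_J(\lambda)_{\lambda-\beta}.\tag{4.4}$$

*Theorem 4.1* Let $t\in\mathbb T$. The space $X_t=t\triangleleft\mathcal U_J$ is finite-dimensional if and only if $t\in\mathbb T_+$. In that case:

**a)** Its leading terms with respect to height span $Z^-(t)\otimes t\otimes Z^+(t)$.

**b)** It has the character of $L_J(\lambda)\otimes L(\lambda)^*$, where $\lambda=\lambda(t)$.

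**c)** It is a minimal nonzero invariant coideal.

The sum of the $X_t$, $t\in\mathbb T_+$, is direct.

*Proof:* If $X_t$ is finite-dimensional, (4.2) must vanish for $\phi=t$ and large $n$. So $t^{\alpha_i}=v_i^{2s}$ for some $s\ge0$. Taking the least such $s$ for each $i$ shows that $t\in\mathbb T_+$.

Conversely, let $t\in\mathbb T_+$. Height defines an algebra filtration of $\mathcal U_J$, and $U^+$ commutes with $B_J^-$ in the associated graded algebra. Let $X^n$ be spanned by the $t\triangleleft yx$ with $yx$ of height at most $n$. These subspaces exhaust $X_t$.

Take homogeneous $y\in B_J^-$ and $x\in B^+$ of total height $n$, and write $t\triangleleft y=\bar yt$ and $t\triangleleft x=t\bar x$. Since $S(x_{(1)})\in U^+$, we have
$$t\triangleleft yx=S(x_{(1)})\,\bar yt\,x_{(2)}\equiv\bar y\,t\,\bar x\quad\text{modulo lower height}.\tag{4.5}$$

If $\bar y=0$, then $t\triangleleft yx=0$. If $\bar x=0$, then $t\triangleleft yx\in X^{n-1}$, because $yx$ is a multiple of $xy$ modulo lower height. Therefore $\bar y\otimes\bar x\mapsto t\triangleleft yx$ is a well defined surjection from the height $n$ part of $Z^-(t)\otimes Z^+(t)$ onto $X^n/X^{n-1}$.

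By (4.5) this map is injective, and a nonzero class in $X^n/X^{n-1}$ has height exactly $n$. This proves a), and b) follows from (4.4).

In particular $X_t\cap\mathcal U^0=\mathbb Ct$. By Lemma 4.1b, every nonzero invariant coideal in $X_t$ contains $t$, which proves c). Leading terms belonging to different $t$ are linearly independent, so the sum is direct. □

## 5. Classification of the differential calculi

For $t\in\mathbb T_+\setminus\{1\}$, let $\Gamma_t$ be the calculus defined by $\mathbb C1\oplus X_t$. By Theorem 4.1 it is irreducible and inner, and
$$\dim\Gamma_t=\dim L(\lambda)\cdot\dim L_J(\lambda),\qquad\lambda=\lambda(t).\tag{5.1}$$

**Generic parameter**

*Theorem 5.1* Suppose that $v$ is not a root of unity. Every calculus on $O_v(P)$ equals $\bigoplus_{t\in F}\Gamma_t$ for a unique finite set $F\subset\mathbb T_+\setminus\{1\}$, and every such set occurs. In particular, every calculus is inner.

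*Proof:* Let $X$ be an invariant coideal and put $\Sigma=X\cap\mathbb T$. By Theorem 4.1, $\Sigma$ is a finite subset of $\mathbb T_+$, and $X$ contains $\bigoplus_{t\in\Sigma}X_t$. We prove equality in three steps.

*Step 1: $X\cap\mathcal U^0$ is spanned by $\Sigma$.* This space is translation invariant. By (4.2), for large $n$ it is annihilated by $\prod_{s<n}(1-v_i^{2s}\tau_i)$. This polynomial in $\tau_i$ has simple roots, so each $\tau_i$ is diagonalizable on the space. The root lattice has finite index in $\Lambda$, so all translations are diagonalizable on it. Their joint eigenvectors are multiples of characters.

*Step 2: $X^+=\bigoplus_{t\in\Sigma}tZ^+(t)$ and $X^-=\bigoplus_{t\in\Sigma}Z^-(t)\,t$.* By Step 1 and (3.3), $X^+\subseteq\bigoplus_{t\in\Sigma}tB^+$. The space $X^+$ is graded, and $c_\mu$ acts on $tB_\gamma^+$ as $t^\mu v^{-(\gamma,\mu)}$. Hence $X^+$ is the direct sum of the spaces $X\cap tB^+$.

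Each of these is stable under the operators (4.3). Both sets of Serre relations hold, so it is a finite-dimensional weight module over the Drinfeld–Jimbo algebra, and is completely reducible. Every simple summand meets the joint kernel of the $f_i$, which is $\mathbb Ct$ by Lemma 2.1a. Thus the module is simple and equals $t\triangleleft B^+$. The mirror argument for the subdiagram $J$ gives $X^-$.

*Step 3.* Let $z\in X$ be a weight vector. By Lemma 4.1a and Step 2, each component of $z$ of maximal height belongs to
$$\bigoplus_{t\in\Sigma}Z^-(t)\otimes t\otimes Z^+(t).$$
By Theorem 4.1a, we can lower the height of $z$ by subtracting an element of $\bigoplus_{t\in\Sigma}X_t$ of the same weight. Induction gives $X=\bigoplus_{t\in\Sigma}X_t$.

Since $X_1=\mathbb C1$, the theorem follows with $F=\Sigma\setminus\{1\}$. □

**Roots of unity**

For a proper parabolic subgroup, Theorem 5.1 fails at every root of unity satisfying (2.1). The irreducible calculi can nevertheless be listed.

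*Theorem 5.2* Suppose that $v$ is a root of unity. The irreducible calculi on $O_v(P)$ are the following, and they are pairwise distinct:

**a)** the inner calculi $\Gamma_t$, $t\in\mathbb T_+\setminus\{1\}$;

**b)** for each $i\in I\setminus J$, one calculus $\Gamma^{(i)}$, which is not inner and has dimension $\dim L(\ell_i\omega_i-\alpha_i)$.

*Proof:* Let $i\notin J$. Then $e_i\triangleleft f_j^{(n)}=0$ for $j\in J$ and $n\geq1$. So the adjoint module generated by the right coideal $\mathbb C1+\mathbb Ce_i$ is
$$Y_i=\mathbb C1+e_i\triangleleft B^+\subseteq B^+ .$$

The operators (4.3) with $t=1$ act on $Y_i/\mathbb C1$. This module is generated by $e_i$, and by Lemma 2.1a the joint kernel of the $f_m$ is $\mathbb Ce_i$. The weight $\lambda=\ell_i\omega_i-\alpha_i$ is restricted, since its coordinates are $\ell_i-2$ and $-a_{mi}$ for $m\ne i$. In degree $\alpha_i+\gamma$, the operator $k_m^2$ acts as
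$$v^{2(\alpha_m,\alpha_i+\gamma)}=v^{2(\alpha_m,\gamma-\lambda)}.$$
Lemma 4.2 now gives $\dim Y_i-1=\dim L(\lambda)$. So $Y_i$ defines a calculus $\Gamma^{(i)}$ of the stated dimension.

By Lemma 4.1b, any invariant coideal in $Y_i$ strictly containing $\mathbb C1$ contains $e_i$. Hence $\Gamma^{(i)}$ is irreducible. The same lemma shows that every nonzero invariant coideal in $Y_i$ contains $1$, so $\Gamma^{(i)}$ is not inner. The $Y_i$ are distinguished by their parts of height one.

Conversely, let $X$ define an irreducible calculus. If $X$ contains some $t\in\mathbb T\setminus\{1\}$, then $X=\mathbb C1\oplus X_t$.

Suppose instead that $X\cap\mathbb T=\{1\}$. If $X\subseteq\mathcal U^0$, then (4.2) with $n=1$ shows that all $\tau_i$ act trivially on $X$. Then $X$ is spanned by characters, so $X=\mathbb C1$, which is excluded. By Lemma 4.1b, $X$ therefore contains some $e_i$ or $f_j$. By Lemma 4.1c the index is not in $J$. Hence $e_i\in X$ for some $i\notin J$, and $X=Y_i$. □

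*Note 5.1:* In general there is no discrete list of the reducible calculi at roots of unity. Let $v$ have odd order, prime to $3$ in type $G_2$, and let $G$ have rank at least two.

The quantum Frobenius map makes $O_v(G)$ a finite module over the central Hopf subalgebra $O(G)$. This is proved in [15] for simply connected $G$, and passes to quotients of $G$ because $O(G)$ is noetherian. By restriction, $A$ is finite over the central Hopf subalgebra $O(P)$. It is then faithfully flat over it, as is any noetherian Hopf algebra over a central Hopf subalgebra [16].

So $\mathfrak a\mapsto\mathfrak aA$ embeds the calculi on the classical group $P$ among those on $A$. Let $\mathfrak m\subset O(P)$ be the ideal of the identity. Every subspace of $(\mathfrak m^k/\mathfrak m^{k+1})^P$ defines a classical calculus. These spaces contain the invariant polynomials of degree $k$ on the Levi subalgebra, so their dimensions are unbounded.

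## 6. Application: $ISO_{q,r}(N)$ differential calculi

Take $G=SO(N+2)$ with $N\ge3$, of rank $n=\lfloor N/2\rfloor+1$, and $J=\{2,\dots,n\}$. Put $v=r$ for even $N$ and $v^2=r$ for odd $N$. Condition (2.1) becomes $r^4\ne1$. Let $T^A{}_B$, with $A,B=\circ,1,\dots,N,\bullet$, be the coefficients of the vector representation, the index $\circ$ labelling the highest weight.

If $r$ is not a root of unity, $O_v(G)$ is the algebra $SO_r(N+2)$ defined by the $RTT$, orthogonality and determinant relations [17, 18, 19]. If $r$ is a root of unity, we take $O_v(G)$ as the definition of $SO_r(N+2)$. The relations still hold in it, but we do not claim that they present it.

The multiparametric group $SO_{q,r}(N+2)$ is a twist of $SO_r(N+2)$ [20], [1, §4]. It has the same coalgebra. Coefficients $a,a'$ with left and right weights $(\mu,\nu)$ and $(\mu',\nu')$ multiply as
$$a\cdot_\sigma a'=\sigma(\mu,\mu')\,\sigma(\nu,\nu')^{-1}aa',$$
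where $\sigma$ is an alternating bicharacter of $\Lambda$ determined by the $q_{ab}/r$.

As in [1], $ISO_{q,r}(N)$ is the quotient by the ideal $H$ generated by $T^a{}_\circ$, $T^\bullet{}_b$ and $T^\bullet{}_\circ$. As a subspace, $H$ does not depend on $\sigma$.

**Duality**

*Theorem 6.1* Let $r^4\neq1$. The spaces $H$ and $\mathcal U_J$ are exactly each other's annihilators, in $SO_{q,r}(N+2)$ and in $\mathcal U$. Hence $ISO_{q,r}(N)$ is the twist of $O_v(P)$ by $\sigma$, and its pairing with $\mathcal U_J$ is nondegenerate.

*Proof:* We may take $\sigma=1$. Put $O=O_v(G)$, and let $\hat O$ be the algebra of Section 3 for $J=I$. Let $H'$ be the annihilator of $\mathcal U_J$ in $O$. It contains $H$, because $\mathcal U_J$ preserves the highest weight line and its orthogonal hyperplane.

An element $a\in H'$ is a sum of terms $[\xi,\mu,\eta]$ in which $\deg\xi$ involves $\alpha_1$. By Lemma 2.1a, the algebra of the $\xi$'s is generated by the forms $\xi_i$ dual to the $f_i$. Also, $T^1{}_\circ$ is a nonzero multiple of $[\xi_1,\omega_1,\varepsilon]$. So $a$ is a sum of terms $b\,T^1{}_\circ\,b'$ with $b,b'\in\hat O$ bihomogeneous. By Lemma 3.1 and (3.1), $ac_\mu\in H$ for some dominant $\mu$.

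Now $\mathcal U_J$ acts on the algebra $O/H$ by $a\leftharpoonup u=u(a_{(1)})a_{(2)}$. This action preserves $H'/H$, and $B^+\cap\ker\varepsilon$ acts locally nilpotently. If $H'\neq H$, choose a nonzero $\bar a\in H'/H$ on which $B^+$ acts by the counit, and choose $\mu$ with $\bar ac_\mu=0$. By (2.4),
$$\bar a\,(c_\mu\leftharpoonup x)=(\bar ac_\mu)\leftharpoonup x=0\qquad(x\in B^+).$$
Since $L(\mu)$ is simple, the elements $c_\mu\leftharpoonup x$ span all the coefficients $m_{k1}$. Then (3.2) gives $\bar a=0$, a contradiction. Thus $H'=H$.

Finally, let $u\in\mathcal U$ annihilate $H$. It annihilates every $[\xi,\mu,\eta]$ with $\mu$ large and $\deg\xi$ involving $\alpha_1$, since these lie in $H'$. As in Theorem 3.1a, the corresponding components of $u$ vanish, so $u\in\mathcal U_J$. □

*Note 6.1:* If $r$ is not a root of unity, the pairing of [1, Theorem 5.5] is itself nondegenerate. Indeed, $IU\subseteq\mathcal U_J$ contains the $e_i$ and the $f_j$, $j\in J$, up to factors in $\mathbb T$ [17]. It also contains the elements $L^{+A}{}_A(L^{-A}{}_A)^{-1}$, which generate a Zariski dense subgroup of $\mathbb T$. Hence it separates $\hat A$.

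**The calculi**

Majid and Oeckl [21] proved that a cocycle twist induces a bijection of bicovariant calculi. The space of one-forms, the coactions and the differential stay the same, and only the bimodule structure changes. So dimensions, weights, quotients and direct sums are preserved. Innerness is preserved as well, since the twist does not change products with a biinvariant form.

Write dominant weights of $so(N+2)$, spinorial ones included, as $\lambda=(m_1,\dots,m_n)$, and put $\bar\lambda=(m_2,\dots,m_n)$. The elements of $\mathbb T_+$ over $\lambda$ are
$$t=\pm\,\mathrm{diag}\bigl(r^{2m_1},\dots,r^{2m_n},(1),r^{-2m_n},\dots,r^{-2m_1}\bigr).$$
The middle entry occurs only for odd $N$, and the minus sign only for even $N$. Theorems 5.1, 5.2 and 6.1 now give the following.

*Theorem 6.2* Let $N\geq3$ and $r^4\ne1$, and let the $q_{ab}$ be arbitrary. Each restricted weight $\lambda$, with a choice of sign when $N$ is even and with $t=1$ excluded, defines an irreducible inner calculus on $ISO_{q,r}(N)$ of dimension
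$$\dim L_{so(N+2)}(\lambda)\cdot\dim L_{so(N)}(\bar\lambda).$$

**a)** If $r$ is not a root of unity, every dominant weight is restricted and the dimensions are the classical ones. Every calculus is uniquely a direct sum of distinct calculi from this list.

**b)** If $r^2$ has finite order $\ell$, there is exactly one further irreducible calculus. It is not inner, and has dimension $\dim L_{so(N+2)}(\ell-1,1,0,\dots,0)$. □

The $(N+2)$-dimensional calculus of [1] contains the group-like element
$$S(L^{+\bullet}{}_\bullet)L^{-\bullet}{}_\bullet=\mathrm{diag}(r^2,1,\dots,1,r^{-2}).$$
It is the case $\lambda=(1,0,\dots,0)$.

**Rotations**

We say that a calculus *contains the rotations* if every root of $so(N)$ is a weight of its quantum Lie algebra. Any deformation of the classical calculus must have this property. Put $s_N=2^N$ for odd $N$ and $s_N=2^{N-1}$ for even $N$.

*Theorem 6.3* Let $r^4\neq1$, and let the $q_{ab}$ be arbitrary. Calculi on $ISO_{q,r}(N)$ containing the rotations exist. Their least dimension is $8$ for $N=3$, $16$ for $N=4$, and
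$$\min\{\,s_N,\ N\dim L(\omega_2)\,\}\qquad\text{for }N\ge5.$$
In every case it exceeds the classical dimension $\frac12N(N+1)+1$.

*Proof:* We may again take $\sigma=1$. The set $J$ is connected, except for $N=4$, where it consists of two orthogonal spin nodes.

*Existence.* By Theorem 4.1b, the weights of $X_t$ include those of $L_J(\lambda)\otimes L_J(\lambda)^*$. For a spin weight $\lambda=\omega_j$ the calculus has dimension $s_N$. It contains the rotations if $N\ne4$; for $N=4$ the sum of the two half-spin calculi does.

For $N\ge5$ and $\lambda=\omega_2$, the module $L_J(\lambda)$ is the vector representation, which is simple of dimension $N$ by (2.1). This calculus contains the rotations and has dimension $N\dim L(\omega_2)$.

*Reduction of the lower bound.* Let $X$ define a calculus containing the rotations. Let $J'$ be a connected component of $J$, and take $z\in X$ of weight $\alpha_j$, $j\in J'$. A component of $z$ of maximal height has $\gamma=\beta+\alpha_j$, which is supported in $J$. By Lemma 4.1a, $X^+$ has a nonzero element of degree $\gamma$.

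Applying the $D_i$ and translations, we obtain $te_{j'}\in X$ for some $j'\in J'$. For $N=4$ we use here that $D_2$ and $D_3$ commute. By Lemma 4.1c, $X$ contains some $X_{t'}$ whose weight $\lambda=\lambda(t')$ is nonzero on $J'$.

It remains to bound $d(\lambda)=\dim L(\lambda)\dim L_J(\lambda)$. Let $W_J$ be the Weyl group of $so(N)$. Whenever $\lambda_j\ne0$,
$$d(\lambda)\ge|W\lambda|\,|W_J\lambda|\ge|W\omega_j|\,|W_J\omega_j|.$$

*Spin nodes.* If $j$ is a spin node, this gives $d(\lambda)\ge s_N$, which settles $N=3$. For $N=4$, either $X$ contains two different summands of dimension at least $8$, or one weight has $\lambda_2\lambda_3\neq0$. In the second case $d(\lambda)\ge12\cdot4$. So the minimum is $16$.

*Other nodes $j\ge3$.* Here $n\geq4$ and $j\le n-1$. We have $|W\omega_j|=2^j\binom nj\ge2n^2$; by log-concavity it suffices to check $j=3$ and $j=n-1$. Also $|W_J\omega_j|=\frac j{2n}|W\omega_j|$. Therefore
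$$d(\lambda)\ge6n^3>N\binom{N+2}2\ge N\dim L(\omega_2).$$

*The remaining weights.* Let $N\geq 5$ and $\lambda=a\omega_1+b\omega_2$ with $b\geq1$. Since $\lambda$ is restricted, $[b]_2\ne0$, so $\lambda-\alpha_2$ is a weight of both $L(\lambda)$ and $L_J(\lambda)$.

If $b=1$, then $\dim L_J(\lambda)=N$. If $b\ge2$, the orbits of $(b,0,\dots)$ and $(b-1,1,0,\dots)$ give $\dim L_J(\lambda)\geq2(n-1)+4>N$.

Now suppose $\lambda\neq\omega_2$. If $a\ge1$, the orbit of $\lambda$ has $4n(n-1)$ elements. If $a=0$, then $b\geq2$, and the orbit of $(b,b-1,1,0,\dots)$ has at least that many. In both cases
$$\dim L(\lambda)\ge4n(n-1)\ge\binom{N+2}2\ge\dim L(\omega_2).$$
So $d(\lambda)\geq N\dim L(\omega_2)$, which proves the formula.

Finally, $8>7$ and $16>11$. For $N\ge5$, both $s_N$ and $N\dim L(\omega_2)\ge2Nn(n-1)$ exceed $\frac12N(N+1)+1$. □

When $r$ is not a root of unity, $\dim L(\omega_2)=\binom{N+2}2$, and the minimum takes the following values.

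| $N$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | $\ge11$ |
|---|---|---|---|---|---|---|---|---|---|
| least dimension | 8 | 16 | 32 | 32 | 128 | 128 | 495 | 512 | $\frac12N(N+1)(N+2)$ |
| classical dimension | 7 | 11 | 16 | 22 | 29 | 37 | 46 | 56 | $\frac12N(N+1)+1$ |

In particular, for every $r$ with $r^4\neq1$, the quantum Poincaré group $ISO_{q,r}(4)$ carries a $16$-dimensional bicovariant calculus containing the Lorentz rotations, and no smaller one.
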